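# A short proof of the Rayleigh–Ritz degree formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salizzoni, Sodomaco and Weigert counted the critical points of a general form on the unit sphere of the cone over a smooth projective variety transversal to the isotropic quadric. Their proof rests on a vanishing-cycle formula for the defect of the Euclidean distance degree. We prove both identities of their theorem from two exact sequences and Bertini's theorem. The tangent spaces of the constraint manifold extend to a vector bundle on the whole variety, and the count is the top Chern number of a twist of its dual.

## 1. The theorem and its earlier proofs

Varieties are complex, reduced and of pure dimension, but may be reducible. Let $q(x)=\langle x,x\rangle$ be a nondegenerate quadratic form on $\mathbb C^{n+1}$. Put
$$Q=\{q=0\}\subset\mathbb P^n,\qquad S=\{q=1\}\subset\mathbb C^{n+1}.$$
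Let $X\subset\mathbb P^n$ be a projective variety of dimension $m$, with affine cone $\widehat X$. At a smooth point $x\in\widehat X$, write $T_x\subset\mathbb C^{n+1}$ for the tangent space of $\widehat X$. It has dimension $m+1$ and contains $x$.

We use the following notions from [SSW].

* An *$X$-eigenpoint* of a homogeneous form $f$ is the class $[x]$ of a critical point of $f$ on the smooth locus of $\widehat X\cap S$. The *Rayleigh–Ritz degree* $\operatorname{RRdeg}_\omega(X)$ is the number of $X$-eigenpoints of a general form of degree $\omega$.
* The *distance degree* $\operatorname{DD}(X,Q)$ is the number of critical points of $y\mapsto q(y-u)$ on the smooth locus of $\widehat X$, for general $u$.
* For smooth $X$, the *generic distance degree* $\operatorname{gDD}(X)$ is the distance degree with respect to a smooth quadric transversal to $X$. We set $\operatorname{gDD}(\emptyset)=0$.

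Let $\nu_\omega$ be the Veronese embedding of degree $\omega$, and let $L=c_1(\mathcal O_X(1))$. The main theorem of [SSW] is the following.

**Theorem 1** ([SSW, Theorem 4.1]). *Let $X$ be smooth and transversal to $Q$, and let $\omega\ge1$. Then*
$$\operatorname{RRdeg}_\omega(X)=\operatorname{gDD}(\nu_\omega(X))-(\omega-1)\operatorname{gDD}(\nu_\omega(X\cap Q))\tag{1}$$
*and*
$$\operatorname{RRdeg}_\omega(X)=\sum_{i=0}^m(-1)^i\Big(\sum_{j=0}^{m-i}\omega^{m-i-j}2^j\Big)\int_Xc_i(X)L^{m-i}.\tag{2}$$

The inner sum is geometric. It equals $(m+1-i)2^{m-i}$ if $\omega=2$, and $(\omega^{m+1-i}-2^{m+1-i})/(\omega-2)$ otherwise.

### Earlier proofs

The only written proof of Theorem 1 that I know is the one in [SSW]. It has three stages.

1. The Rayleigh–Ritz degree is identified with the distance degree of $\nu_\omega(X)$ for the Bombieri–Weyl quadric.
2. That quadric cuts $\nu_\omega(X)$ with multiplicity $\omega$. The defect formula of Maxim, Rodriguez and Wang [MRW1] then gives (1). This formula is proved with vanishing cycles and Milnor fibres, starting from the Euler characteristic formula for distance degrees of Aluffi and Harris [AH].
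3. Formula (2) is deduced from (1) by applying [DHOST, Theorem 5.8] twice and simplifying a nested sum.

One can shorten this route by applying [AH, Theorem 8.1] directly after the first stage and using inclusion–exclusion. The difficulty then lies in that theorem, whose proof in [AH] uses excess intersection theory and characteristic classes of singular hypersurfaces. For generic complete intersections and generic images of projective space, there are proofs by Porteous' formula [SSW, §3]; see also [BFHP] for $\omega=2$.

### What is new

Section 2 proves Theorem 1 in full, in the opposite order. We obtain (2) by a direct count on $X$, so the nonreduced intersection never appears, and the coefficients come out in their stated form. Identity (1) then reduces to
$$(1+2L)+(\omega-1)\,2L=1+2\omega L.$$
The proof uses only generic smoothness and the basic properties of Chern classes. It quotes no result about distance degrees: the formula for $\operatorname{gDD}$ from [DHOST] is recovered as the case $\omega=1$. It needs no Bombieri–Weyl product, singularity theory or Porteous formula.

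Section 3 is not needed for Theorem 1. It uses the same construction to reprove two other general results of [SSW], Corollary 2.7 and Theorem 3.1, and to extend (2) to singular varieties.

The ingredients have precedents. Oeding and Ottaviani [OO] and Friedland and Ottaviani [FO] count eigenvectors and singular tuples of tensors as zeros of a section of a vector bundle. The bundle $K$ below is, up to a twist, the orthogonal complement of the bundle of Euclidean normal spaces in [Pi], a notion going back to Catanese and Trifogli. It is also the logarithmic tangent bundle of $(X,X\cap Q)$, and logarithmic forms are used to count critical points in [CHKS]. We need neither identification. The contribution here is to show that this one bundle gives all of Theorem 1.

## 2. Proof of Theorem 1

We use Whitney's formula, adjunction, and the rule
$$c_m(K^\vee\otimes M)=\sum_{k=0}^m(-1)^kc_k(K)\,c_1(M)^{m-k}\tag{3}$$
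for a bundle $K$ of rank $m$ and a line bundle $M$ [Fu, §3.2]. We also use the following standard form of Bertini's theorem.

**Lemma 2.** *Let $E$ be a bundle of rank $m$ on a variety $Z$ of dimension $m$, generated by a finite-dimensional space $W$ of sections. Let $U\subset Z$ be smooth, open and dense. A general $w\in W$ has a fixed finite number of zeros, all simple and all in $U$. If $Z$ is projective, this number is $\int_Zc_m(E)$.*

*Proof.* The set $\{(z,w):w(z)=0\}$ is a vector bundle over $Z$ of total dimension $\dim W$. Its part over $Z\setminus U$ has smaller dimension, so it does not dominate $W$. Its part over $U$ is smooth. By generic smoothness, the fibre over a general $w$ is therefore finite, reduced and of constant size. This fibre is the zero scheme of $w$, which represents $c_m(E)$ [Fu, Proposition 14.1]. ∎

### Proof of (2)

**The bundle.** The spaces $T_x$ form a subbundle $T\subset\mathcal O_X^{n+1}$. The differential of a form $g$ of degree $d$ has entries of degree $d-1$, so it gives a bundle map $dg:T(1)\to\mathcal O_X(d)$.

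The map $dq$ is surjective. Off $Q$ this holds because $dq_x(x)=2q(x)\ne0$, and on $Q$ it is exactly the transversality hypothesis. Its kernel $K$ is therefore a bundle of rank $m$. The Euler sequence and the definition of $K$ read
$$0\to\mathcal O_X\to T(1)\to T_X\to0,\qquad 0\to K\to T(1)\xrightarrow{\,dq\,}\mathcal O_X(2)\to0,$$
where $T_X$ is the tangent bundle of $X$. Hence
$$c(K)=\frac{c(X)}{1+2L}.\tag{4}$$

**The section.** A form $f$ of degree $\omega$ gives a section $df|_K$ of $K^\vee(\omega)$. The tangent space of $\widehat X\cap S$ at $x$ is $T_x\cap\ker dq_x$. So, by definition, the $X$-eigenpoints of $f$ are the zeros of $df|_K$ in $X\setminus Q$.

These sections generate $K^\vee(\omega)$ at every point $[x]\in X$. Indeed, choose linear coordinates with $x=(1,0,\dots,0)$. The forms $x_0^{\omega-1}x_i$ have differentials $\omega\,dx_0,dx_1,\dots,dx_n$ at $x$, and these span all covectors.

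**The count.** Apply Lemma 2 with $U=X\setminus Q$, and then use (3) and (4):
$$\operatorname{RRdeg}_\omega(X)=\int_Xc_m(K^\vee(\omega))=\sum_{i+j\le m}\int_X(-1)^ic_i(X)\,(2L)^j(\omega L)^{m-i-j}.$$
This is (2). ∎

In compact form, we have proved
$$\operatorname{RRdeg}_\omega(X)=(-1)^m\int_X\frac{c(X)}{(1+2L)(1+\omega L)}.\tag{5}$$

### Proof of (1)

**Lemma 3.** *If no component of a projective variety $X$ lies in $Q$, then $\operatorname{DD}(X,Q)=\operatorname{RRdeg}_1(X)$.*

*Proof.* A smooth point $y\in\widehat X$ is critical for $q(y-u)$ if and only if $u-y\in T_y^\perp$. Consider the sets
$$\bigcup_{y\in\widehat X_{\rm reg},\ q(y)=0}\big(y+T_y^\perp\big)\qquad\text{and}\qquad\bigcup_{[x]\in X_{\rm reg}}T_x^\perp .$$
Each has dimension at most $m+(n-m)=n$, so a general $u\in\mathbb C^{n+1}$ lies in neither.

Since $u$ avoids the first set, the critical points are the points $y=\lambda x$ with $x\in\widehat X_{\rm reg}\cap S$, $\lambda\ne0$ and $u-\lambda x\in T_x^\perp$. The last condition is the Lagrange multiplier equation for $\langle u,\cdot\rangle$ on $\widehat X\cap S$. It has a solution $\lambda$ exactly when $[x]$ is an eigenpoint of $\langle u,\cdot\rangle$. Pairing with $x$ shows that the solution is unique, namely $\lambda=\langle u,x\rangle$. It is nonzero because $u$ avoids the second set. Thus $y\mapsto[y]$ is a bijection from critical points to eigenpoints. ∎

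For any smooth projective variety $Y$ with hyperplane class $H$, Lemma 3 and the case $\omega=1$ of (5) give
$$\operatorname{gDD}(Y)=(-1)^{\dim Y}\int_Y\frac{c(Y)}{(1+H)(1+2H)}.$$
In particular, the choice of transversal quadric does not matter.

Apply this to $\nu_\omega(X)$ and $\nu_\omega(X\cap Q)$. Both are smooth, with $H=\omega L$. By adjunction, $c(X\cap Q)$ pushes forward to $2L\,c(X)/(1+2L)$ on $X$. The right side of (1) is therefore
$$(-1)^m\int_X\frac{c(X)}{(1+\omega L)(1+2\omega L)}\left(1+(\omega-1)\frac{2L}{1+2L}\right).$$
The last factor equals $(1+2\omega L)/(1+2L)$, so this expression is the right side of (5). This proves (1) and completes the proof of Theorem 1. ∎

## 3. Further uses of the same bundle

Now let $X$ be any projective variety with no component in $Q$. (Such components would carry no eigenpoints.) The bundle $K$ and the generating sections $df|_K$ still exist over $X_{\rm reg}\setminus Q$. On the unramified double cover $\widehat X_{\rm reg}\cap S$, they become the tangent bundle and the differential of $f$.

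Lemma 2 therefore shows that $\operatorname{RRdeg}_\omega(X)$ is well defined. It also shows that the eigenpoints of a general $f$ are nondegenerate critical points, and that they avoid any given subvariety of dimension less than $m$.

### 3.1. The Bombieri–Weyl distance degree

Put $v(x)=\langle x,\cdot\rangle^\omega$, so that $\nu_\omega[x]=[v(x)]$. The Bombieri–Weyl product on forms of degree $\omega$ is characterized by $\langle f,v(x)\rangle_{\rm BW}=f(x)$. Let $Q_{\rm BW}$ be its isotropic quadric.

**Proposition 4** ([SSW, Corollary 2.7]). $\operatorname{RRdeg}_\omega(X)=\operatorname{DD}(\nu_\omega(X),Q_{\rm BW})$.

*Proof.* Since $\langle v(x),v(x)\rangle_{\rm BW}=q(x)^\omega$, the map $v$ sends $\widehat X\cap S$ to the unit sphere of the cone over $\nu_\omega(X)$. Both spaces are unramified double covers of $X\setminus Q$, and $v$ respects the projections, so $v$ is a local isomorphism. It pulls the linear form $\langle f,\cdot\rangle_{\rm BW}$ back to $f$. Hence $\operatorname{RRdeg}_\omega(X)=\operatorname{RRdeg}_1(\nu_\omega(X))$, where the right side is taken with respect to $Q_{\rm BW}$. Now apply Lemma 3. ∎

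### 3.2. Complete intersections

Let $h_m$ be the complete homogeneous symmetric polynomial of degree $m$.

**Proposition 5** ([SSW, Theorem 3.1]). *Let $X$ have codimension $c=n-m$. Let $f_1,\dots,f_c$ be a regular sequence of forms of degrees $\delta_1,\dots,\delta_c$ vanishing on $X$. Then*
$$\operatorname{RRdeg}_\omega(X)\le\delta_1\cdots\delta_c\;h_m(1,\omega-1,\delta_1-1,\dots,\delta_c-1).$$
*Equality holds if $X$ is smooth, transversal to $Q$, and cut out as a scheme by $f_1,\dots,f_c$. In particular, it holds for a generic complete intersection.*

*Proof.* In the equality case, $K(-1)$ is the kernel of the surjection
$$(dq,df_1,\dots,df_c):\mathcal O_X^{n+1}\to\mathcal O_X(1)\oplus\bigoplus_k\mathcal O_X(\delta_k-1).$$
Thus $(-1)^ic_i(K(-1))=h_i(1,\delta_1-1,\dots,\delta_c-1)L^i$. Apply (3) to $K^\vee(\omega)=K(-1)^\vee\otimes\mathcal O_X(\omega-1)$ and use $\int_XL^m=\delta_1\cdots\delta_c$. This gives the stated value.

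For the inequality we deform to the equality case. We normalize the family, because the $f_k$ may define a scheme that is nonreduced along $X$.

Choose forms $g_k$ of degrees $\delta_k$ that define a smooth complete intersection transversal to $Q$. Let $\mathcal X\subset\mathbb P^n\times\mathbb C$ be the zero set of the polynomials $(1-t)f_k+tg_k$. All but finitely many fibres $X_t$ are in the equality case. Every component of $\mathcal X$ has dimension at least $m+1$, while $X_0$ has dimension $m$. So the components meeting $X_0$ have dimension $m+1$, and $t$ vanishes identically on none of them.

Let $N$ be the normalization of $\mathcal X$, with its map $\rho:N\to\mathbb P^n$. Let $F\subset N$ be the reduced divisor $\{t=0\}$. It maps finitely onto $X_0$. A normal variety is smooth in codimension one. Hence, outside a closed set $B\subset F$ of dimension less than $m$, both $N$ and $F$ are smooth along $F$, and $\rho|_F$ is an immersion.

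Take $f$ general. Its $X$-eigenpoints are nondegenerate, and they avoid both $\rho(B)$ and the components of $X_0$ not contained in $X$. Above each eigenpoint choose a point of $F$. There choose holomorphic coordinates $(z,s)\in\mathbb C^m\times\mathbb C$ on $N$ with $t=s^e$ for some $e\ge1$. For small $s$, the map $z\mapsto\rho(z,s)$ is an immersion. It is therefore a chart on $X$ if $s=0$, and on $X_{s^e}$ otherwise.

In these charts, the eigenpoints of a form $\tilde f$ of degree $\omega$ are the critical points of
$$z\longmapsto(\tilde f/q^{\omega/2})(\rho(z,s)),$$
for a local branch of the square root. By the implicit function theorem, each eigenpoint at $(s,\tilde f)=(0,f)$ persists for nearby $(s,\tilde f)$, and distinct eigenpoints stay distinct. Fix a small $t\ne0$, and take $\tilde f$ near $f$ and general for $X_t$. Then $\operatorname{RRdeg}_\omega(X)\le\operatorname{RRdeg}_\omega(X_t)$, as required. ∎

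### 3.3. Singular varieties

Remark 4.2 of [SSW] proposes an extension to singular $X$ by way of a singular defect formula. Such a formula has since appeared [MRW2]. The extension of (2) does not need it.

The Nash blow-up $\widetilde X$ is the closure of $\{([x],T_x):[x]\in X_{\rm reg}\}$ in $X\times\operatorname{Gr}(m+1,\mathbb C^{n+1})$. Its tautological bundle $T$ contains $\mathcal O(-1)$. The Chern–Mather classes of $X$ are, by definition, the pushforwards of the Chern classes of $T(1)/\mathcal O$.

**Proposition 6.** *Suppose that $dq_x|_P\ne0$ for every $([x],P)\in\widetilde X$. Then (2) holds with Chern–Mather classes in place of Chern classes.*

*Proof.* The hypothesis says that $dq:T(1)\to\mathcal O(2)$ is surjective on $\widetilde X$. Repeat the proof of (2) on $\widetilde X$, with $T(1)/\mathcal O$ in place of $T_X$ and with $U=X_{\rm reg}\setminus Q$. Then push forward to $X$. ∎

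By Whitney's condition (a), the hypothesis holds whenever $Q$ is transversal to the strata of a Whitney stratification of $X$. For $\omega=1$, the proposition is the known formula for the generic distance degree of a singular variety [Al, Proposition 2.9]; see also [Pi], which uses the Nash blow-up in the same way.

## References

[Al] P. Aluffi, *Projective duality and a Chern–Mather involution*, Trans. Amer. Math. Soc. 370 (2018).

[AH] P. Aluffi and C. Harris, *The Euclidean distance degree of smooth complex projective varieties*, Algebra Number Theory 12 (2018), 2005–2032.

[BFHP] V. Borovik, H. Friedman, S. Hoşten and M. Pfeffer, *Numerical algebraic geometry for energy computations on tensor train varieties*, arXiv:2512.06939.

[CHKS] F. Catanese, S. Hoşten, A. Khetan and B. Sturmfels, *The maximum likelihood degree*, Amer. J. Math. 128 (2006), 671–697.

[DHOST] J. Draisma, E. Horobeţ, G. Ottaviani, B. Sturmfels and R. R. Thomas, *The Euclidean distance degree of an algebraic variety*, Found. Comput. Math. 16 (2016), 99–149.

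[FO] S. Friedland and G. Ottaviani, *The number of singular vector tuples and uniqueness of best rank-one approximation of tensors*, Found. Comput. Math. 14 (2014), 1209–1242.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[MRW1] L. G. Maxim, J. I. Rodriguez and B. Wang, *Defect of Euclidean distance degree*, Adv. in Appl. Math. 121 (2020), arXiv:1905.06758.

[MRW2] L. G. Maxim, J. I. Rodriguez and B. Wang, *Euclidean distance degree defect of singular projective varieties*, arXiv:2605.13726.

[OO] L. Oeding and G. Ottaviani, *Eigenvectors of tensors and algorithms for Waring decomposition*, J. Symbolic Comput. 54 (2013), 9–35.

[Pi] R. Piene, *Polar varieties revisited*, arXiv:1601.03661.

[SSW] F. Salizzoni, L. Sodomaco and J. Weigert, *Nonlinear Rayleigh quotient optimization*, arXiv:2510.17760.
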